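\documentclass[10pt]{amsart}
\usepackage[margin=1in,letterpaper,portrait]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\Res}{Res}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\top}

\title{Spanning trees and the size of Mrs.\ Perkins's quilts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
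A Mrs.\ Perkins's quilt is a dissection of a square into squares whose sides are
integers with no common factor. We construct quilts with at most $N$ tiles and side
at least $\exp(CN/\pi-O(N^{4/5}))$, where $C$ is Catalan's constant. The square of
the side of any quilt divides the number of spanning trees of an associated planar
graph. Together these facts confine the exponential growth rate of the largest quilt
to the interval $[1.3385,1.3563]$; the classical bounds of Conway and Trustrum give
$[1.1224,2]$. Kenyon's conjecture on planar spanning trees, which is not proved here,
would imply that our rate $e^{C/\pi}=1.3385\ldots$ is exact. The construction uses
strips of the square lattice whose effective resistance, written as a ratio of two
determinants, admits almost no cancellation.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro-section}

How large can a square be if it is cut into $N$ squares whose sides are integers
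with no common factor? The question goes back to a puzzle of Dudeney
\cite[Problem~173]{Dudeney}, and its inverse form is Problem~C3 in the collection of
Croft, Falconer and Guy \cite{CFG}.

\begin{definition}
A dissection of a rectangle into finitely many squares, called \emph{tiles}, is
\emph{prime} if the sides of the tiles are integers with greatest common divisor~$1$.
Its \emph{order} is the number of tiles. A \emph{quilt} is a prime dissection of a
square. Write $f(n)$ for the least order of a quilt of side $n$, and
\[
g(N):=\max\{n: f(n)\le N\}.
\]
\end{definition}

\noindent
For instance, $f(13)=11$ solves Dudeney's puzzle. The standard general bounds are
\begin{equation}
\label{classical-bounds}
\log_2 n<f(n)<6\log_2 n \qquad (n>1),
\end{equation}
due to Conway \cite{Conway} and Trustrum \cite{Trustrum} respectively. They place
the limit points of $g(N)^{1/N}$ between $2^{1/6}=1.1224\ldots$ and $2$. Later work
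has been mainly computational. Wynn \cite{Wynn} determined $g(N)$ for $N\le18$, and
record quilts are tabulated up to order $39$ in \cite{OEIS}. Substituting these
records into one another cannot produce a growth rate above $1.32$.

Let $C=\sum_{k\ge0}(-1)^k/(2k+1)^2$ be Catalan's constant, and let
$\delta=1.8392\ldots$ be the real root of $x^3=x^2+x+1$. Our main result,
Theorem~\ref{main-theorem}, is that
\begin{equation}
\label{main-bounds}
\exp\left(\frac{C}{\pi}N-O(N^{4/5})\right)\ \le\ g(N)\ \le\ \delta^{N/2}.
\end{equation}
Here $e^{C/\pi}=1.3385\ldots$ and $\sqrt\delta=1.3562\ldots$. In particular, the best
asymptotic constant in Conway's inequality is determined to within five percent:
\begin{equation}
\label{liminf-bounds}
2.274\ <\ \liminf_{n\to\infty}\frac{f(n)}{\log_2 n}\ <\ 2.378.
\end{equation}
We do not close the remaining gap. We show that it would be closed by a conjecture
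of Kenyon on spanning trees of planar graphs, which implies that
$g(N)^{1/N}\to e^{C/\pi}$ (Corollary~\ref{conditional-corollary}).

Section~\ref{square-section} records a criterion for the determinant of a symmetric
integer matrix to have a square divisor, and Section~\ref{network-section} reviews
the electrical description of squared rectangles due to Brooks, Smith, Stone and
Tutte \cite{BSST}. Section~\ref{upper-section} deduces the upper bound in
\eqref{main-bounds}. That bound combines two known ingredients: a divisibility
property of squared squares found in \cite{BSST}, and an estimate of Stoimenow
\cite{Stoimenow}.

The new part of \eqref{main-bounds} is the lower bound. It is well known that a large
grid with $m$ edges has $\exp(2Cm/\pi+o(m))$ spanning trees; see, e.g.,
\cite{BurtonPemantle,CKP}. Kenyon \cite[\S9]{Kenyon} noted the relevance of this to
square tilings. However, a network with many spanning trees need not give a large
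prime dissection, because one must first divide all sides by their common factor.
In Section~\ref{strip-section} we introduce a parameter into a strip of the square
lattice, and show that for some small value of the parameter this loss is negligible.
Section~\ref{large-section} assembles the resulting rectangles into quilts.

Section~\ref{typical-section} digresses to observe that the constant $6$ in
\eqref{classical-bounds} can be lowered to $4.51$ for almost all $n$. An arithmetic
lemma needed for choosing the parameter is proved in an appendix
(Section~\ref{appendix}).

\section{Square divisors of symmetric determinants}
\label{square-section}

A vector in $\ZZ^r$, or a polynomial in $\ZZ[x]$, is \emph{primitive} if its entries,
or its coefficients, have greatest common divisor $1$. If an integer matrix kills a
primitive vector modulo $n$, then $n$ divides its determinant. For a symmetric matrix,
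one further congruence yields a second factor of $n$.

\begin{lemma}
\label{square-lemma}
Let $M\in\ZZ^{r\times r}$ be symmetric, let $h\in\ZZ^r$ be primitive, and let
$n\ge1$. If
\[
Mh\equiv0\pmod n\qquad\text{and}\qquad h^\tr Mh\equiv0\pmod{n^2},
\]
then $n^2$ divides $\det M$.
\end{lemma}

\begin{proof}
Since $h$ is primitive, it is the first column of some $W\in GL_r(\ZZ)$. The first
column of $W^\tr MW$ is divisible by $n$. By symmetry so is the first row, and the
entry they share is divisible by $n^2$. Dividing first this row and then this column
by $n$ leaves an integer matrix, whose determinant is $\det M/n^2$.
\end{proof}

\section{Electrical background: a review of squared rectangles}
\label{network-section}

Graphs are finite and may have parallel edges. A \emph{network} is a connected plane
graph $G$ with two distinct vertices $s,t$ on a common face. Let $M$ be its Laplacian
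with the row and column of $t$ removed. Thus for a function $h$ on the vertices with
$h(t)=0$,
\[
(Mh)(v)=\sum_{\text{edges }vu}\bigl(h(v)-h(u)\bigr)\qquad(v\ne t).
\]
By the matrix-tree theorem, $\det M$ is the number $\tau(G)$ of spanning trees of
$G$, and the $(s,s)$ cofactor of $M$ counts the two-component spanning forests
separating $s$ from $t$. The same statements hold with edge weights. The ratio of
this cofactor to the determinant,
\[
R:=(M^{-1})_{s,s},
\]
is the \emph{effective resistance} of the network. Write $e_s$ for the standard basis
vector indexed by $s$.

A dissection of an $a\times b$ rectangle, of width $a$ and height $b$, determines a
network as follows. The vertices are the maximal horizontal segments formed by sides
of tiles, with $s$ the top of the rectangle and $t$ the bottom. Each tile gives an
edge joining the segments that contain its top and its bottom. Drawing this edge along
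the vertical midline of the tile, and contracting each segment to a point, embeds the
graph in the plane. It is connected because one can descend from any vertex to $t$.

Let $h(v)$ be the height of the segment $v$. The side of each tile is the difference
of $h$ along its edge. At a segment other than $s$ or $t$, the tiles directly above
have the same total width as those directly below. Therefore
\begin{equation}
\label{Kirchhoff}
Mh=a\,e_s,\qquad h(s)=b.
\end{equation}
We will also need the classical converse.

\begin{theorem}[Brooks, Smith, Stone and Tutte \cite{BSST}]
\label{BSST-theorem}
Given a network, let $h=M^{-1}e_s$ and $h(t)=0$. Then the $1\times R$ rectangle has
a dissection with one tile of side $|h(u)-h(v)|$ for each edge $uv$ such that
$h(u)\ne h(v)$.
\end{theorem}

\begin{corollary}
\label{rectangle-corollary}
Suppose that a network has at most $m$ edges, and that $R=p/q$ in lowest terms. Then
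some $a\times b$ rectangle with $a\ge q$ has a prime dissection of order at most $m$.
\end{corollary}

\begin{proof}
The tiles in Theorem~\ref{BSST-theorem} have rational sides, so the dissection can be
rescaled to be prime. Its width $a$ and height $b$ are then positive integers with
$b/a=p/q$. Hence $q$ divides $a$.
\end{proof}

\section{Upper bounds from spanning trees}
\label{upper-section}

For a square, the two numbers $a,b$ in \eqref{Kirchhoff} coincide, and this supplies
the second congruence in Lemma~\ref{square-lemma}. The following proposition restates
the fact, going back to \cite{BSST}, that the ``reduction factor'' of a squared square
is a multiple of its reduced side.

\begin{proposition}
\label{divisibility}
If $G$ is the network of a quilt of side $n$, then $n^2$ divides $\tau(G)$.
\end{proposition}

\begin{proof}
Every height $h(v)$ is a sum of sides of tiles, and every side is a difference of
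heights. Since the dissection is prime, $h$ is a primitive integer vector. By
\eqref{Kirchhoff}, we have $Mh=ne_s$ and $h^\tr Mh=n^2$. Now apply
Lemma~\ref{square-lemma}.
\end{proof}

It remains to bound $\tau(G)$. The next two statements are often phrased for
determinants of alternating links; see \cite[\S2]{CKP} for the translation.

\begin{theorem}[Stoimenow {\cite[Theorem~2.1]{Stoimenow}}]
\label{Stoimenow-theorem}
Every connected planar graph with $m$ edges has at most $\delta^m$ spanning trees.
\end{theorem}

\begin{conjecture}[Kenyon; see {\cite[\S9]{Kenyon}} and {\cite[Conjecture~2.3]{CKP}}]
\label{Kenyon-conjecture}
Every connected planar graph with $m$ edges has at most $e^{2Cm/\pi}$ spanning trees.
\end{conjecture}

\begin{corollary}
\label{upper-corollary}
For all $N\ge1$ one has $g(N)\le\delta^{N/2}$. If
Conjecture~\ref{Kenyon-conjecture} holds, then $g(N)\le e^{CN/\pi}$.
\end{corollary}

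\begin{proof}
The network $G$ of a quilt of side $n$ has one edge for each tile, and
$n^2\le\tau(G)$ by Proposition~\ref{divisibility}.
\end{proof}

\section{Strips in the square lattice}
\label{strip-section}

In view of Corollary~\ref{rectangle-corollary}, we now look for networks whose
effective resistance has a large denominator.

\begin{definition}
Fix integers $w,L\ge2$. For a positive integer $x$, the network $G(x)$ consists of
the grid with vertex set $\{1,\ldots,w\}\times\{1,\ldots,L\}$, together with a new
vertex $t$ joined to each vertex $(i,L)$ by $x$ parallel edges. We take $s=(1,1)$.
\end{definition}

\noindent
Drawing $t$ beyond the last column puts both $s$ and $t$ on the outer face. The number
of edges is
\begin{equation}
\label{edge-count}
(w-1)L+w(L-1)+wx.
\end{equation}

Let $A$ and $B$ be the Laplacians of the paths with $w$ and $L$ vertices, and let $E$
be the $L\times L$ matrix whose only nonzero entry is a $1$ in position $(L,L)$. The
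reduced Laplacian of $G(x)$ is
\begin{equation}
\label{tensor-form}
M(x)=A\otimes\one+\one\otimes(B+xE).
\end{equation}
Regarding $x$ as an indeterminate, let $Q(x)=\det M(x)$ and let $P(x)$ be the $(s,s)$
cofactor, so that the effective resistance is $R(x)=P(x)/Q(x)$. These polynomials
enumerate trees and forests in $G(1)$, with weight $x$ on each of the $w$ edges at $t$.
Hence both have nonnegative integer coefficients and degree at most $w$. As $G(1)$ has
fewer than $2wL$ edges,
\begin{equation}
\label{coefficient-bound}
P(1),\,Q(1)\le4^{wL}.
\end{equation}

To separate variables in \eqref{tensor-form}, define three polynomials in $\ZZ[\mu]$:
\begin{itemize}
\item $S(\mu)$ is the determinant of $\mu\one+B$;
\item $T(\mu)$ is its principal minor omitting the index $L$, or equivalently the
index $1$;
\item $U(\mu)$ is its principal minor omitting both $1$ and $L$, taken to be $1$
if $L=2$.
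\end{itemize}
Deleting the first row and last column of $\mu\one+B$ leaves a triangular matrix with
diagonal entries $-1$. The Desnanot--Jacobi identity therefore gives
\begin{equation}
\label{unimodular}
T^2-SU=1.
\end{equation}

The matrix $A$ has the distinct eigenvalues
\[
\mu_j=4\sin^2\frac{\pi j}{2w}\qquad(0\le j\le w-1).
\]
It has orthonormal eigenvectors $v_j$, with $v_j(i)$ proportional to
$\cos\bigl(\pi j(i-\frac12)/w\bigr)$. In particular, $v_j(1)\ne0$. In this basis,
$M(x)$ splits into the blocks $\mu_j\one+B+xE$, and so
\begin{align}
Q(x)&=\prod_{j=0}^{w-1}\bigl(S(\mu_j)+xT(\mu_j)\bigr)
     =\det\bigl(S(A)+xT(A)\bigr),\label{Q-product}\\
R(x)&=\sum_{j=0}^{w-1}v_j(1)^2\,
      \frac{T(\mu_j)+xU(\mu_j)}{S(\mu_j)+xT(\mu_j)}.\label{R-sum}
\end{align}
Note that $S(0)=0$, that $S(\mu)>0$ for $\mu>0$, and that $T(\mu)>0$ for $\mu\ge0$.

We first check that $G(x)$ has many spanning trees. This is a version of the standard
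calculation for grids, with an explicit error term.

\begin{proposition}
\label{many-trees}
For every $x\ge1$,
\[
\log Q(x)\ge(L-1)\left(\frac{4C}{\pi}w-2\right)-w\log2.
\]
\end{proposition}

\begin{proof}
Write $T_L$ for $T$ to show its dependence on $L$, and put $T_1=1$. Then $T_2=1+\mu$
and $T_{L+1}=(2+\mu)T_L-T_{L-1}$. If $2+\mu=2\cosh\xi$ with $\xi\ge0$, the solution is
\[
T_L(\mu)=\frac{\cosh\bigl((L-\frac12)\xi\bigr)}{\cosh(\xi/2)}
\ \ge\ \cosh\bigl((L-1)\xi\bigr)\ \ge\ \tfrac12e^{(L-1)\xi}.
\]
The eigenvalue $\mu_j$ corresponds to $\xi_j=2\arcsinh\bigl(\sin(\pi j/2w)\bigr)$.
Thus \eqref{Q-product} gives
\[
\log Q(x)\ge\sum_j\log T(\mu_j)\ge(L-1)\sum_j\xi_j-w\log2.
\]
The function $2\arcsinh(\sin\theta)$ increases on $[0,\pi/2]$ from $0$ to a value less
than $2$. Comparing the sum with an integral, we obtain
\[
\sum_{j=0}^{w-1}\xi_j\ \ge\ \frac{4w}{\pi}\int_0^{\pi/2}\arcsinh(\sin\theta)\,d\theta-2.
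\]
Finally, $I(y):=\int_0^{\pi/2}\arcsinh(y\sin\theta)\,d\theta$ satisfies $I(0)=0$ and
\[
I'(y)=\int_0^{\pi/2}\frac{\sin\theta\,d\theta}{\sqrt{1+y^2\sin^2\theta}}
     =\frac{\arctan y}{y}.
\]
Integrating the power series term by term shows that $I(1)=C$.
\end{proof}

The next result says that no cancellation in $P(x)/Q(x)$ is forced for all $x$, either
by a common polynomial factor or by a common divisor of the coefficients.

\begin{proposition}
\label{coprime}
The polynomial $Q$ is primitive of degree $w$, and $P,Q$ are relatively prime in
$\QQ[x]$.
\end{proposition}

\begin{proof}
The degree is $w$ by \eqref{Q-product}, since every $T(\mu_j)$ is positive. Let $\ell$
be a prime, and triangularize $A$ over an algebraic closure of $\FF_\ell$. By the
determinantal formula in \eqref{Q-product}, the reduction of $Q$ modulo $\ell$ is a
product of factors $S(\mu)+xT(\mu)$, one for each diagonal entry $\mu$. None of these
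factors is the zero polynomial, by \eqref{unimodular}. Hence $Q$ is primitive.

The roots of $Q$ are $x_j=-S(\mu_j)/T(\mu_j)$. We have $x_0=0$, while for $\mu>0$ the
quantity
\[
\frac{T(\mu)}{S(\mu)}=\bigl((\mu\one+B)^{-1}\bigr)_{L,L}
\]
is positive and strictly decreasing, because $B$ is positive semidefinite. So the
$x_j$ are distinct. By \eqref{unimodular},
\[
T(\mu_j)+x_jU(\mu_j)=\frac1{T(\mu_j)}.
\]
It follows from \eqref{R-sum} that $R$ has a pole at $x_j$, with nonzero residue
$v_j(1)^2/T(\mu_j)^2$. As $x_j$ is a simple root of $Q$, we conclude that
$P(x_j)\ne0$ for every $j$.
\end{proof}

Relatively prime polynomials can still take values with a large common divisor. The
following lemma shows that they cannot do so throughout an interval of integers. Its
proof is given in the Appendix.

\begin{lemma}
\label{specialization}
Let $P,Q\in\ZZ[x]$ be relatively prime in $\QQ[x]$, with $Q$ primitive of degree
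$d\ge1$. For every integer $K>d$ there is some $k\in\{1,\ldots,K\}$ such that
\[
\log\gcd\bigl(P(k),Q(k)\bigr)\le\frac dK\log|\Res(P,Q)|+K\log K.
\]
\end{lemma}

\begin{theorem}
\label{resistance-theorem}
For all sufficiently large $m$, there is a network with at most $m$ edges whose
effective resistance, in lowest terms, has denominator at least
\[
\exp\left(\frac{2C}{\pi}m-O(m^{4/5})\right).
\]
\end{theorem}

\begin{proof}
Set
\[
w=\lfloor m^{1/5}\rfloor,\qquad
L=\left\lfloor\frac{m-w^4}{2w}\right\rfloor,\qquad K=w^3.
\]
For large $m$ we have $w,L\ge2$, as well as
\begin{equation}
\label{parameter-sizes}
L=O(m^{4/5}),\qquad 2wL=m-O(m^{4/5}).
\end{equation}
By \eqref{edge-count}, each of $G(1),\ldots,G(K)$ has at most $2wL+w^4\le m$ edges.

The Sylvester matrix of $P$ and $Q$ has at most $2w$ rows. By
\eqref{coefficient-bound}, the absolute values of the entries in each row sum to at
most $4^{wL}$. Hence $\log|\Res(P,Q)|\le4w^2L\log2$. Proposition~\ref{coprime} allows
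us to apply Lemma~\ref{specialization} with $d=w$, and we obtain $k\le K$ with
\[
\log\gcd\bigl(P(k),Q(k)\bigr)\le4L\log2+3w^3\log w.
\]
By Proposition~\ref{many-trees}, the reduced denominator $q$ of $R(k)$ satisfies
\[
\log q\ \ge\ (L-1)\left(\frac{4C}{\pi}w-2\right)-w\log2-4L\log2-3w^3\log w.
\]
By \eqref{parameter-sizes}, the right side is $2Cm/\pi-O(m^{4/5})$.
\end{proof}

\section{Large quilts}
\label{large-section}

We pass from rectangles to squares by an arrangement that is familiar in the subject
(cf.\ \cite{BSST,Conway}). It doubles the number of tiles, which matches the square
root taken in Corollary~\ref{upper-corollary}.

\begin{lemma}
\label{doubling}
If the $a\times b$ rectangle has a prime dissection of order at most $m$, then
$f(a+b)\le2m+2$.
\end{lemma}

\begin{proof}
Cut the square of side $a+b$ into a square of side $a$, a square of side $b$ in the
opposite corner, and two rectangles with sides $a$ and $b$. Use the given dissection
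in both rectangles. All tiles have integer sides, and those in either rectangle
already have greatest common divisor $1$.
\end{proof}

\begin{theorem}[\bf Growth of the largest quilt]
\label{main-theorem}
As $N\to\infty$,
\[
\exp\left(\frac{C}{\pi}N-O(N^{4/5})\right)\ \le\ g(N)\ \le\ \delta^{N/2}.
\]
Moreover, $f(n)\ge2\log n/\log\delta$ for every $n$, and
\[
2.2749\ldots=\frac{2\log2}{\log\delta}
\ \le\ \liminf_{n\to\infty}\frac{f(n)}{\log_2n}
\ \le\ \frac{\pi\log2}{C}=2.3773\ldots.
\]
\end{theorem}

\begin{proof}
The upper bound on $g$ is Corollary~\ref{upper-corollary}. Applying it with $N=f(n)$
gives the lower bound on $f$.

For the other direction, let $m=\lfloor(N-2)/2\rfloor$. By
Theorem~\ref{resistance-theorem} and Corollary~\ref{rectangle-corollary}, there is a
prime dissection of order at most $m$ of an $a\times b$ rectangle with
$\log a\ge CN/\pi-O(N^{4/5})$. Lemma~\ref{doubling} shows that $g(N)\ge a+b$. The
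upper bound on the limit inferior follows by taking $n=g(N)$, for which $f(n)\le N$.
\end{proof}

\begin{corollary}
\label{conditional-corollary}
If Conjecture~\ref{Kenyon-conjecture} holds, then
\[
\log g(N)=\frac C\pi N+O(N^{4/5})
\qquad\text{and}\qquad
\liminf_{n\to\infty}\frac{f(n)}{\log n}=\frac\pi C.
\]
\end{corollary}

\begin{proof}
Use the second assertion of Corollary~\ref{upper-corollary} in place of the first.
\end{proof}

\begin{example}
Take $w=L=2$. Then $S=\mu^2+2\mu$, $T=\mu+1$ and $U=1$, and the eigenvalues of $A$ are
$0$ and $2$. Equation~\eqref{R-sum} becomes
\[
R(x)=\frac12\left(\frac{1+x}{x}+\frac{3+x}{8+3x}\right)=\frac{2x^2+7x+4}{3x^2+8x}.
\]
At $x=1$ there is no cancellation, and we obtain a dissection of the $11\times13$
rectangle into six squares. Lemma~\ref{doubling} gives $f(24)\le14$, which is the true
value \cite{Wynn}. At $x=2$ the fraction is $26/28$, so some cancellation does occur
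despite Proposition~\ref{coprime}.
\end{example}

Theorem~\ref{main-theorem} concerns the most economical side lengths. It does not
determine the asymptotics of $f(n)$ along all integers.

\begin{question}
Is $\limsup f(n)/\log n$ strictly larger than $\liminf f(n)/\log n$?
\end{question}

\section{Digression: typical side lengths}
\label{typical-section}

For most $n$, Trustrum's bound can be improved by combining Lemma~\ref{doubling} with
progress on Zaremba's conjecture. Chan, Kontorovich and Pak \cite{ChanKP} have used
such results in a similar way to realize integers as numbers of spanning trees. We
need the following refinement of a theorem of Bourgain and Kontorovich \cite{BK}.

\begin{theorem}[Huang \cite{Huang}]
\label{Huang-theorem}
For a set of positive integers $n$ of natural density one, there is a reduced fraction
$a/n=[0;a_1,\ldots,a_k]$ with $0<a<n$ and all $a_i\le5$.
\end{theorem}

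\begin{corollary}
For a set of $n$ of natural density one, $f(n)\le4.51\log_2n$.
\end{corollary}

\begin{proof}
Let $a/n$ be as in Theorem~\ref{Huang-theorem}, and put $\sigma=a_1+\cdots+a_k$. The
Euclidean algorithm dissects the $a\times(n-a)$ rectangle into $\sigma-1$ squares, the
last of side $1$. Hence $f(n)\le2\sigma$ by Lemma~\ref{doubling}.

The denominators of the convergents satisfy $q_{-1}=0$, $q_0=1$ and
$q_i=a_iq_{i-1}+q_{i-2}$, with $q_k=n$. For $c\in\{1,\ldots,5\}$ and $0\le r\le1$,
\[
c+0.36+r\ \ge\ 1.36^{\,c}\,(1+0.36\,r).
\]
Indeed, both sides are affine in $r$, and the ten cases with $r\in\{0,1\}$ are checked
directly. Taking $c=a_i$ and $r=q_{i-2}/q_{i-1}$ gives
\[
q_i+0.36\,q_{i-1}\ \ge\ 1.36^{\,a_i}\,(q_{i-1}+0.36\,q_{i-2}).
\]
By induction, $1.36\,n\ge1.36^{\,\sigma}$. Thus $f(n)\le2+2\log_2n/\log_21.36$, and
$2/\log_21.36=4.508\ldots$.
\end{proof}

\section{Appendix: specializing relatively prime polynomials}
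\label{appendix}

It remains to establish Lemma~\ref{specialization}, which we restate.

\vskip.1in
\noindent
{\bf Lemma~\ref{specialization}.}
\emph{Let $P,Q\in\ZZ[x]$ be relatively prime in $\QQ[x]$, with $Q$ primitive of degree
$d\ge1$. For every integer $K>d$ there is some $k\in\{1,\ldots,K\}$ such that}
\[
\log\gcd\bigl(P(k),Q(k)\bigr)\le\frac dK\log|\Res(P,Q)|+K\log K.
\]

\noindent
Write $\gamma_k=\gcd(P(k),Q(k))$ and $\rho=\Res(P,Q)$. The integer $\rho$ is nonzero
and lies in the ideal of $\ZZ[x]$ generated by $P$ and $Q$. So every $\gamma_k$
divides $\rho$. We first bound what $d+1$ of these numbers can have in common, and
then average.

\subsection{Common divisors of $d+1$ values}
\label{interpolation-subsection}

Suppose that an integer $D$ divides $Q(k_0),\ldots,Q(k_d)$, where $k_0,\ldots,k_d$ are
distinct elements of $\{1,\ldots,K\}$. We claim that $D$ divides $(K-1)!$.

By Lagrange interpolation,
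\[
Q(x)=\sum_{i=0}^dQ(k_i)\,\frac{\prod_{j\ne i}(x-k_j)}{\prod_{j\ne i}(k_i-k_j)}.
\]
The $i$th denominator divides
\[
\prod_{\substack{1\le k\le K\\k\ne k_i}}|k_i-k|=(k_i-1)!\,(K-k_i)!,
\]
which in turn divides $(K-1)!$. Therefore $D$ divides every coefficient of
$(K-1)!\,Q(x)$. Since $Q$ is primitive, the claim follows.

\subsection{Proof of Lemma~\ref{specialization}}

Fix a prime $\ell$, with valuation $\nu$. List the numbers
$\nu(\gamma_1),\ldots,\nu(\gamma_K)$ in weakly decreasing order as
$\alpha_1\ge\cdots\ge\alpha_K$. Each is at most $\nu(\rho)$. The power
$\ell^{\alpha_{d+1}}$ divides $Q(k)$ for at least $d+1$ values of $k\le K$, so
\S\ref{interpolation-subsection} gives $\alpha_{d+1}\le\nu((K-1)!)$. Thus
\[
\sum_{k=1}^K\nu(\gamma_k)\ \le\ d\,\nu(\rho)+K\,\nu\bigl((K-1)!\bigr).
\]
As this holds for every prime, the product $\gamma_1\cdots\gamma_K$ divides
$\rho^d\bigl((K-1)!\bigr)^K$. Its smallest factor is consequently at most
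$|\rho|^{d/K}(K-1)!\le|\rho|^{d/K}K^K$. Taking logarithms proves the lemma.
\qed

\end{document}
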